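\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,xspace,tikz}
\usepackage[colorlinks=true,citecolor=green!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IPC}{\textnormal{\textsc{Isometric Path Cover}}\xspace}
\newcommand{\NMTS}{\textnormal{\textsc{Numerical Matching with Target Sums}}\xspace}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\tp}{\operatorname{type}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

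\title{Isometric Path Cover Is NP-Complete at Pathwidth Three\\ and Polynomial at Pathwidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the widths at which \IPC, the problem of covering the vertices of a graph with at most $k$ shortest paths, becomes hard. Chakraborty, Defrain, Foucaud, Mari and Tale recently proved it NP-complete on graphs of pathwidth at most $287$.

We prove NP-completeness on subcubic $2$-outerplanar graphs of treewidth~$2$ and pathwidth~$3$, and also on graphs of pathwidth~$3$ and feedback vertex set number~$1$.

Unless $\mathrm{P}=\mathrm{NP}$, none of these constants can be lowered, since we solve the problem in polynomial time on graphs of pathwidth at most~$2$ and on outerplanar graphs. More generally, we give an algorithm with running time $n^{(\rho+1)^{O(\tw)}}$, where $\tw$ is the treewidth and $\rho$ is the largest distance between two vertices that are adjacent or joined by three internally disjoint paths. This bound was previously known with the diameter in place of~$\rho$.

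\medskip\noindent\textbf{Keywords:} \IPC, pathwidth, treewidth, outerplanar graphs, complexity dichotomy.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper locates the boundary between the easy and the hard instances of \IPC among graphs of small width. Graphs are finite and simple, and their edges have neither directions nor weights. A path is called \emph{isometric} when its length equals the distance between its ends.

\defproblem{\IPC}{A graph $G$ and a positive integer $k$.}{Can $V(G)$ be written as the union of the vertex sets of at most $k$ isometric paths of $G$?}

The problem originates in the game of Cops and Robber~\cite{FF01}. Its complexity on graphs of bounded treewidth was raised in~\cite{CDD22,DFPT24}, and the first hardness result is due to Chakraborty, Defrain, Foucaud, Mari and Tale~\cite[Theorem~1.1]{CDFMT}: the problem is NP-complete on graphs of pathwidth at most $287$. As trees are easy, this leaves all widths from $2$ to $286$ undecided. The same authors ask whether the problem is fixed-parameter tractable for treewidth when the input is planar.

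\subsection{Our results}

We first lower the constant $287$ to $3$ for pathwidth and to $2$ for treewidth. By a \emph{grid graph} we mean a finite induced subgraph of the square grid $\mathbb Z^2$.

\begin{theorem}\label{thm:hard}
\IPC is NP-complete on each of the following classes:
\begin{enumerate}[label=(\alph*),nosep]
\item subcubic $2$-outerplanar grid graphs of treewidth at most $2$ and pathwidth at most $3$;
\item bipartite planar graphs of feedback vertex set number $1$ and pathwidth at most $3$.
\end{enumerate}
\end{theorem}

In particular, the question about planar graphs has a negative answer, unless $\mathrm P=\mathrm{NP}$.

We reduce from \NMTS. The graph is a ladder with long rungs, each carrying two or three leaves. The budget forces every path to join two leaves, and such a path can use the bottom rail only if the heights of its ends have a nonpositive sum. A rung with three leaves can be covered by sending down either one path, from height $-b$, or two paths, from heights $a$ and $-(a+b)$. The second option represents matching $a$ with $b$. Two devices are taken from~\cite{CDFMT}: counting leaves to fix the ends of the paths, and summing inequalities over all paths to turn them into equalities.

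To show that Theorem~\ref{thm:hard} is optimal, we need an algorithm for pathwidth~$2$. The algorithm of~\cite[Theorem~1.2]{CDFMT} takes time $n^{\diam^{O(\tw)}}$, where $n$, $\diam$ and $\tw$ are the order, diameter and treewidth of the input, so this bound is not polynomial even on cycles. We show that only a few of the distances need to be small.

\begin{definition}
Two vertices are \emph{linked} if they are adjacent or joined by three internally vertex-disjoint paths. We write $\rho(G)$ for the largest distance between linked vertices of $G$, with $\rho(G)=1$ if $G$ has no edges.
\end{definition}

\begin{theorem}\label{thm:algo}
\IPC can be solved in time $n^{(\rho+1)^{O(\tw)}}$ on $n$-vertex graphs $G$ of treewidth $\tw$, where $\rho=\rho(G)$.
\end{theorem}

Since $\rho\le\diam$ for every graph with an edge, this contains the algorithmic result of~\cite{CDFMT}. The number three in the definition of $\rho$ cannot be raised to four unless $\mathrm P=\mathrm{NP}$, because the graphs in Theorem~\ref{thm:hard}(a) are subcubic.

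As in~\cite{CDFMT}, our dynamic program stores how many paths of each type cross a small separator. The difficulty comes from long cycles, on which the distances from the end of a path to the separator take unboundedly many values. We deal with this in two steps. First, our types do not record distances, but only the ways in which a partial path can be completed. Second, we sweep each long cycle from two antipodal positions at the same speed, which keeps the number of types bounded.

Graphs of pathwidth at most $2$ have $\rho\le2$, and outerplanar graphs have $\rho=1$. This gives the exact thresholds.

\begin{corollary}\label{cor:thresholds}
\IPC is solvable in polynomial time on graphs of pathwidth at most $2$ and on outerplanar graphs. Hence, if $\mathrm P\ne\mathrm{NP}$, it becomes NP-complete exactly at pathwidth $3$, at treewidth $2$, at feedback vertex set number $1$, at outerplanarity $2$, and at maximum degree $3$.
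\end{corollary}

The two theorems also match for excluded subdivisions. A \emph{theta graph} is the union of three internally vertex-disjoint paths with the same two ends.

\begin{corollary}\label{cor:dichotomy}
Let $H$ be a fixed graph of minimum degree at least $2$. On graphs with no subdivision of $H$ as a subgraph, \IPC is solvable in polynomial time if $H$ is a cycle or a theta graph, and is NP-complete otherwise.
\end{corollary}

\subsection{Related works}

Polynomial algorithms for \IPC are known for block graphs~\cite{PC05}, chain graphs and cographs~\cite{CMOPR}, whereas chordal graphs are hard~\cite{CDD22}. The problem is fixed-parameter tractable for neighborhood diversity~\cite{FFM}, and it is in XP for the solution size, since graphs covered by few shortest paths have small pathwidth~\cite{DFPT24,CFH26}. Approximation algorithms are given in~\cite{CDD22,CCFV}, and graphs of small cyclomatic number are studied in~\cite{CFH25}. Table~\ref{tab:results} compares our results with the closest earlier work.

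\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
parameter & \cite{CDFMT} & this paper\\
\midrule
pathwidth & NP-complete at $287$ & in P at $2$, NP-complete at $3$\\
treewidth & NP-complete at $287$ & NP-complete at $2$\\
feedback vertex set number & -- & NP-complete at $1$\\
outerplanarity & -- & in P at $1$, NP-complete at $2$\\
treewidth and distances & time $n^{\diam^{O(\tw)}}$ & time $n^{(\rho+1)^{O(\tw)}}$\\
\bottomrule
\end{tabular}
\caption{The complexity of \IPC on graphs of small width.}
\label{tab:results}
\end{table}

\paragraph*{Neighboring problems.}
When the paths must be disjoint, the problem is in XP for treewidth~\cite{IPP} and fixed-parameter tractable for bag-connected treewidth~\cite{COS}. The latter parameter, unlike $\tw+\rho$, is unbounded on cycles. Hardness at constant width is known for \textsc{Geodetic Set}~\cite{Tal25}, and at treewidth two for \textsc{Metric Dimension}~\cite{Ben26}. Cioni et al.~\cite{CKN} use the same numerical source problem as we do, to prove hardness at constant treewidth for covers by paths whose length is bounded by a given number.

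\subsection{Organisation of this paper}

Section~\ref{sec:prelim} fixes notation and states the classical tools. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}, Theorem~\ref{thm:algo} in Section~\ref{sec:algo}, and the corollaries in Section~\ref{sec:thresholds}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and $\triangle$ denotes symmetric difference. Let $G=(V,E)$ be a connected graph. Its distance function is $d$, and
\[
I(u,v)=\{z\in V: d(u,z)+d(z,v)=d(u,v)\}.
\]
A \emph{leaf} of $G$ is a vertex of degree one. A \emph{cover} is a family of isometric paths that together contain every vertex.

A \emph{tree-decomposition} of $G$ assigns a bag $X_t\subseteq V$ to every node $t$ of a tree, so that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its width is $\max_t|X_t|-1$. The treewidth is the least possible width, and the pathwidth is the least possible width when the tree is a path. Neither increases under taking minors. The \emph{torso} at $t$ is obtained from $G[X_t]$ by making $X_t\cap X_{t'}$ a clique for each neighbor $t'$ of $t$. The \emph{feedback vertex set number} is the least number of vertices whose deletion leaves a forest. A graph is \emph{$2$-outerplanar} if it has a plane drawing in which deleting the vertices of the outer face leaves all other vertices on the outer face.

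For $A\subseteq E$, let $V(A)$ be the set of ends of edges of $A$, let $\co A=E\setminus A$, and let
\[
\partial A=V(A)\cap V(\co A)
\]
be the \emph{boundary} of $A$. Every path from $V(A)$ to $V(\co A)$ meets $\partial A$.

Let $\odd(F)$ be the set of vertices incident with an odd number of edges of $F\subseteq E$. A \emph{$Z$-join in $A$} is a set $F\subseteq A$ with $\odd(F)=Z$. Every $\{u,v\}$-join contains a $u$--$v$ path, which gives the following.

\begin{lemma}\label{lem:join}
If $\odd(F)=\{u,v\}$ with $u\neq v$, then $|F|\ge d(u,v)$. Equality holds if and only if $F$ is the edge set of an isometric $u$--$v$ path.
\end{lemma}

We use three known algorithms. A minimum-size $Z$-join in $A$ can be found, or shown not to exist, in polynomial time~\cite{EJ73}. A tree-decomposition of width at most $2\tw+1$ can be found in time $2^{O(\tw)}n$~\cite{Kor21}. The third is the decomposition into triconnected components, also known as the SPQR tree. We state it with each parallel node contracted into a neighbor.

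\begin{theorem}[\cite{Tut66,HT73}]\label{thm:tutte}
For a $2$-connected graph $B$, one can compute in polynomial time a tree-decomposition with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Adjacent bags share exactly two vertices, and these are joined by three internally vertex-disjoint paths in $B$.
\item Every torso is a cycle or is $3$-connected.
\item Every torso can be turned into a subgraph of $B$ by subdividing edges, with each vertex of the bag representing itself.
\end{enumerate}
\end{theorem}

\section{Hardness for Pathwidth Three and Treewidth Two}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. The reduction produces two graphs, one for each class, and we analyze them together.

\subsection{The source problem: numerical matching}

\defproblem{\NMTS}{Three lists $(a_i)$, $(b_i)$, $(c_i)$ of $m$ positive integers each, written in unary.}{Can the first two lists be reordered so that $a_i+b_i=c_i$ for all $i\in[m]$?}

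This problem is NP-complete~\cite[Problem SP17]{GJ79}. We may assume that
\begin{equation}\label{eq:sum}
\sum_i a_i+\sum_i b_i=\sum_i c_i,
\end{equation}
as the answer is negative otherwise. Let $N$ be the largest input number. Add $N$ to every $a_i$, add $2N$ to every $b_i$, and add $3N$ to every $c_i$. This preserves both the answer and~\eqref{eq:sum}. From now on, for all $i,j\in[m]$,
\begin{equation}\label{eq:ranges}
a_i\in(N,2N],\qquad b_j\in(2N,3N],\qquad c_i\in(3N,4N],\qquad a_i+b_j\in(3N,5N].
\end{equation}
Call $F\subseteq[m]^2$ a \emph{solution} if the three lists
\[
(a_i)_{(i,j)\in F},\qquad (b_j)_{(i,j)\in F},\qquad (a_i+b_j)_{(i,j)\in F}
\]
are reorderings of $(a_i)$, $(b_i)$ and $(c_i)$, respectively. A solution exists exactly when the instance is positive.

\subsection{Construction of the graphs}

Set
\[
M=5N+2,\qquad h=2m^2+m+2,\qquad k=4m^2+m+2.
\]

\paragraph{The ladder.}
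The \emph{bottom rail} is a path $s_0s_1\cdots s_{4h-4}$ and the \emph{top rail} is a path $t_0t_1\cdots t_{4h-4}$. For each $x\in\{0,4,\dots,4h-4\}$, join $s_x$ to $t_x$ by a new path of length $2M$, called a \emph{rung}. Its vertices have \emph{heights} $-M,\dots,M$, in order from $s_x$ to $t_x$. The whole bottom rail has height $-M$, and the whole top rail has height $M$. The vertices $s_x,t_x$, and the rung between them if there is one, have \emph{column} $x$. Each leaf added below inherits the height and the column of its neighbor.

\paragraph{Fixed rungs.}
A \emph{fixed rung of value $y$} carries two leaves, at heights $y$ and $y+1$. We use
\begin{itemize}[nosep]
\item one fixed rung of value $-a_i$ for each $i\in[m]$;
\item $m-1$ fixed rungs of value $b_i$ for each $i\in[m]$;
\item one fixed rung of value $c_i$ for each $i\in[m]$;
\item two fixed rungs of value $0$, called the \emph{guards}.
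\end{itemize}

\paragraph{Choice rungs.}
For each $(i,j)\in[m]^2$, the \emph{choice rung} $R_{ij}$ carries three leaves, at heights
\[
-(a_i+b_j)\;<\;-b_j\;<\;a_i.
\]
Its \emph{value} is $-b_j$. We have now described all $h$ rungs; see Figure~\ref{fig:rungs}. The guards occupy the first and last columns, and the other rungs come in any order. By~\eqref{eq:sum}, the values of all rungs add up to
\begin{equation}\label{eq:zero}
-\sum_i a_i+(m-1)\sum_i b_i+\sum_i c_i-m\sum_i b_i=0.
\end{equation}

\paragraph{Spare leaves.}
Attach one \emph{spare leaf} to each of the $3m^2$ vertices $t_1,t_3,\dots,t_{6m^2-1}$.

\medskip
Let $G$ be the resulting graph. Let $G^\circ$ be obtained from $G$ by contracting the bottom rail to a vertex $s$ and the top rail to a vertex $t$. In $G^\circ$ we keep the heights and give every vertex column $0$. Both graphs have $2(m^2+m+2)+3m^2+3m^2=2k$ leaves. By~\eqref{eq:ranges}, every leaf on a rung has height in $[-M+2,M-2]$.

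\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=.5cm,font=\small,
 dot/.style={circle,fill,inner sep=1pt},
 low/.style={circle,draw,fill=black,inner sep=2.2pt},
 high/.style={circle,draw,fill=white,inner sep=2.2pt}]
\draw[thick] (-1,4)--(10.8,4) node[right]{$M$};
\draw[thick] (-1,-4)--(10.8,-4) node[right]{$-M$};
\foreach \x in {0,3.6,7.8}{\draw (\x,-4) node[dot]{} -- (\x,4) node[dot]{};}
\foreach \x/\y/\st/\lab in {0/0.6/low/{y},0/1.6/high/{y+1},
 3.6/-2.8/high/{-(a_i+b_j)},3.6/-1.6/low/{-b_j},3.6/1.2/high/{a_i},
 7.8/-2.8/low/{-(a_i+b_j)},7.8/-1.6/high/{-b_j},7.8/1.2/low/{a_i}}{
 \draw (\x,\y) node[dot]{} -- (\x+0.5,\y) node[\st]{};
 \node[right] at (\x+0.65,\y) {$\lab$};}
\node at (0.3,-4.9) {fixed rung};
\node at (4.2,-4.9) {$R_{ij}$ with $(i,j)\notin F$};
\node at (8.4,-4.9) {$R_{ij}$ with $(i,j)\in F$};
\end{tikzpicture}
\caption{The intended ways to cover a rung. Paths from black leaves go to the bottom rail, and paths from white leaves go to the top rail. On each rung, the heights of the black leaves add up to the value of the rung.}
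\label{fig:rungs}
\end{figure}

\subsection{Width, size and distances}

\begin{lemma}\label{lem:structure}
The graphs $G$ and $G^\circ$ can be constructed in polynomial time. They belong to classes (a) and (b) of Theorem~\ref{thm:hard}, respectively.
\end{lemma}
\begin{proof}
Both graphs have $O(m^2N)$ vertices, and $G$ is subcubic by construction.

Place the ladder vertex of column $x$ and height $y$ at $(x,y)\in\mathbb Z^2$. Put the lower leaf of each fixed rung one unit to the left of its neighbor, every other leaf on a rung one unit to the right, and each spare leaf one unit above. The heights of the leaves of a choice rung differ by at least $2$, so this exhibits $G$ as an induced subgraph of the grid. Both rails lie on the outer face, and deleting them leaves a forest. Hence $G$ is $2$-outerplanar. It arises from the $2\times h$ grid by subdividing edges and adding leaves, so its treewidth is at most $2$.

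For a path decomposition, process the columns from left to right. In column $x$, keep $s_x$ and $t_x$ in every bag. The other two places hold the ends of the successive edges of the rung, with the edge to a leaf inserted when its neighbor is reached. A spare leaf needs one place only. Pass to the next column with the bag $\{s_x,t_x,s_{x+1},t_{x+1}\}$. All bags have size at most $4$.

The graph $G^\circ$ is a minor of $G$, so it is planar and has pathwidth at most $3$. All its cycles have length $4M$, and $G^\circ-s$ is a tree.
\end{proof}

Everything in the rest of this section applies to both $G$ and $G^\circ$. Let $u,v$ be two leaves that are not on a common rung. Their \emph{top route} goes straight up from $u$ to the top rail, along this rail, and straight down to $v$. If neither leaf is spare, their \emph{bottom route} is defined symmetrically.

\begin{lemma}[Isometric paths between leaves]\label{lem:routes}
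Let $u,v$ be distinct leaves, of heights $y,y'$. If they are on a common rung, then no isometric $u$--$v$ path meets a rail. Otherwise:
\begin{enumerate}[label=(\roman*),nosep]
\item the top route is isometric if $y+y'\ge0$, and the bottom route exists and is isometric if $y+y'\le0$;
\item if an isometric $u$--$v$ path meets the bottom rail, then $y+y'\le0$, neither leaf is spare, and the path avoids the top rail.
\end{enumerate}
\end{lemma}
\begin{proof}
Edges of rungs change the height by one, and all other edges preserve it. Two leaves on a common rung have distance $2+|y-y'|$, and a path between them that reaches height $\pm M$ is longer.

In the other case, let $\Delta$ be the absolute difference of their columns. Every $u$--$v$ path meets a rail, and it uses two leaf edges and at least $\Delta$ rail edges. It uses at least $2M-(y+y')$ rung edges if it meets the top rail, and at least $2M+(y+y')$ if it meets the bottom rail. The two routes attain these bounds. If one of the leaves is spare, then $y+y'>0$. Thus
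\[
d(u,v)=2+\Delta+2M-|y+y'|,
\]
which gives (i) and the first two claims of (ii). Finally, a path meeting both rails uses more than $2M$ rung edges, since neither of its ends has height $-M$. It is therefore not isometric.
\end{proof}

\subsection{From a solution to a cover}

For any $F\subseteq[m]^2$, let $\Lambda(F)$ be the set of black leaves in Figure~\ref{fig:rungs}. It contains the lower leaf of every fixed rung, the middle leaf of $R_{ij}$ for $(i,j)\notin F$, and the lowest and highest leaves of $R_{ij}$ for $(i,j)\in F$.

\begin{lemma}\label{lem:pairing}
The set $\Lambda(F)$ can be partitioned into pairs of leaves with height sum zero if and only if $F$ is a solution.
\end{lemma}
\begin{proof}
Height $0$ occurs exactly twice, on the guards. So we need each height $y>0$ to occur as often as $-y$. By~\eqref{eq:ranges}, the absolute values of the nonzero heights are distributed as follows.
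\begin{center}
\begin{tabular}{lll}
\toprule
range & positive heights & negative heights\\
\midrule
$(N,2N]$ & $(a_i)_{(i,j)\in F}$ & $(a_i)_{i\in[m]}$\\
$(2N,3N]$ & $m-1$ copies of $(b_j)_{j\in[m]}$ & $(b_j)_{(i,j)\notin F}$\\
$(3N,5N]$ & $(c_i)_{i\in[m]}$ & $(a_i+b_j)_{(i,j)\in F}$\\
\bottomrule
\end{tabular}
\end{center}
The list $(b_j)_{(i,j)\in[m]^2}$ consists of $m$ copies of $(b_j)_{j\in[m]}$. Hence the two entries of the middle row agree as multisets exactly when $(b_j)_{(i,j)\in F}$ is one such copy. The three rows are therefore the three conditions defining a solution.
\end{proof}

\begin{lemma}[Forward implication]\label{lem:forward}
If there is a solution, then there is a cover of size $k$.
\end{lemma}
\begin{proof}
Let $F$ be a solution, and pair the leaves of $\Lambda(F)$ as in Lemma~\ref{lem:pairing}. Two leaves of $\Lambda(F)$ on a common rung have height sum $-b_j\ne0$, so they are not paired. Join each pair by its bottom route. Join the upper leaves of the two guards by their top route.

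Since $|F|=m$, the number of unused leaves on rungs is $(m^2+m)+m+2(m^2-m)=3m^2$. Pair them arbitrarily with the spare leaves, and use top routes. We obtain $k$ paths, all isometric by Lemma~\ref{lem:routes}.

Every leaf is covered, and the two paths between the guards cover the rails. On a fixed rung of value $y$, one path covers the heights up to $y$ and another covers those from $y+1$ on. On a choice rung, some path going down starts above some path going up, and these two cover the rung.
\end{proof}

\subsection{From a cover to a solution}

Fix a cover with at most $k$ paths. There are $2k$ leaves, and a path contains at most two. So every path joins two leaves, and every leaf is on exactly one path. Call a leaf \emph{low} if its path meets the bottom rail, and \emph{high} if its path meets the top rail. By Lemma~\ref{lem:routes}, no path meets both rails, and no spare leaf is low.

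\begin{lemma}[Covering one rung]\label{lem:rung}
On each rung, the heights of the low leaves add up to at least the value of the rung. If equality holds on all rungs, then the set of low leaves is $\Lambda(F)$ for some $F\subseteq[m]^2$.
\end{lemma}
\begin{proof}
Fix a rung. No path traverses it from rail to rail, so every path that meets its interior ends at one of its leaves. Its vertex of height $-M+1$ has degree two, so a path covering this vertex meets the bottom rail. Hence the rung has a low leaf. Symmetrically, it has a high leaf. At most one further leaf exists, so by Lemma~\ref{lem:routes} no path joins two leaves of the rung. Thus each of its leaves is low or high. Within the rung, the path of a low leaf at height $y$ covers exactly the heights at most $y$, and that of a high leaf covers exactly the heights at least $y$.

A fixed rung of value $y$ therefore has exactly one low leaf, whose height is $y$ or $y+1$.

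Consider $R_{ij}$. If only the lowest leaf were low, then height $-b_j-1$ would be uncovered, since $a_i\ge2$. If exactly the two lowest leaves were low, then height $0$ would be uncovered. The remaining possibilities for the set of low heights are
\[
\{-b_j\},\qquad \{-(a_i+b_j),\,a_i\},\qquad \{-b_j,\,a_i\},\qquad \{a_i\}.
\]
The first two have sum $-b_j$, and the last two have a larger sum. In the case of equality, let $F$ consist of the pairs $(i,j)$ for which the second possibility occurs.
\end{proof}

\begin{lemma}[Reverse implication]\label{lem:reverse}
If there is a cover of size at most $k$, then there is a solution.
\end{lemma}
\begin{proof}
The paths meeting the bottom rail partition the low leaves into pairs. Each pair has height sum at most $0$, by Lemma~\ref{lem:routes}. On the other hand, the heights of all low leaves add up to at least $0$, by Lemma~\ref{lem:rung} and~\eqref{eq:zero}. So every pair has sum $0$, and equality holds on every rung in Lemma~\ref{lem:rung}. The set of low leaves is then $\Lambda(F)$ for some $F$, which is a solution by Lemma~\ref{lem:pairing}.
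\end{proof}

The problem belongs to NP, since a cover with at most $|V(G)|$ paths can be checked in polynomial time. Lemmas~\ref{lem:structure}, \ref{lem:forward} and~\ref{lem:reverse} now prove Theorem~\ref{thm:hard}.

\section{Algorithm Parameterized by Treewidth plus \texorpdfstring{$\rho$}{rho}}\label{sec:algo}

We turn to Theorem~\ref{thm:algo}. Components can be covered separately, so let $G=(V,E)$ be connected, with $n\ge2$ vertices, and let $1\le k\le n$. A path with one vertex can be extended to an edge. Throughout this section, the paths of a cover therefore have at least one edge. Distances are always measured in $G$.

The algorithm works on a \emph{merge tree}, which is a rooted branch-decomposition. This is a rooted binary tree whose nodes are nonempty subsets of $E$. Its leaves are the single edges, every other node is the disjoint union of its two children, and its root is $E$. We first give a dynamic program for an arbitrary merge tree, and then construct a merge tree on which it is efficient.

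\subsection{Traces and their types}

Let $S\subseteq A\subseteq E$. A \emph{completion} of $S$, with respect to $A$, is a set $R\subseteq\co A$ such that $S\cup R$ is the edge set of an isometric path with at least one edge. We call $S$ a \emph{trace on $A$} if it has a completion. A trace may be empty. Define
\[
\tp_A(S)=\{\odd(R): R\text{ is a completion of }S\},
\]
and let $\mathcal T(A)$ be the set of types of traces on $A$. Thus $S$ is a trace exactly when its type is a nonempty family.

\begin{lemma}\label{lem:types}
Let $S\subseteq A$. The completions of $S$ are exactly the minimum $Z$-joins in $\co A$ for $Z\in\tp_A(S)$. In particular, two subsets of $A$ have the same type if and only if they have the same completions. The type of $S$ depends only on $\odd(S)$ and $|S|$, and it can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $R$ complete $S$ to an isometric $u$--$v$ path, and let $R'\subseteq\co A$ satisfy $\odd(R')=\odd(R)$. Then $\odd(S\cup R')=\{u,v\}$. By Lemma~\ref{lem:join}, we have $|R'|\ge|R|$, with equality exactly when $R'$ is a completion. This proves the first two claims.

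To compute the type, consider each pair of distinct vertices $u,v$, and put $Z=\odd(S)\triangle\{u,v\}$. By Lemma~\ref{lem:join}, $Z$ belongs to the type exactly when a minimum $Z$-join in $\co A$ exists and has size $d(u,v)-|S|$. All members of the type have this form.
\end{proof}

\begin{lemma}\label{lem:congruence}
Let $A$ be the disjoint union of $A_1$ and $A_2$, and let $S_i\subseteq A_i$ have type $\tau_i$ for $i=1,2$. Then $\tp_A(S_1\cup S_2)$ depends only on $\tau_1$ and $\tau_2$. We denote it by $\tau_1\oplus\tau_2$.
\end{lemma}
\begin{proof}
A set $R\subseteq\co A$ is a completion of $S_1\cup S_2$ exactly when $S_2\cup R$ is a completion of $S_1$ with respect to $A_1$. By Lemma~\ref{lem:types}, this is unaffected when $S_1$ is replaced by a set of the same type. The same argument then applies to $S_2$.
\end{proof}

The number of types is controlled by a simple metric quantity. For $u\in V(A)$ and $z\in\partial A$, define the \emph{shadow}
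\[
\Sh_A(u,z)=\{v\in V(\co A): z\in I(u,v)\}.
\]
Let $\sigma(A)$ be the number of distinct pairs $(z,\Sh_A(u,z))$.

\begin{lemma}\label{lem:count}
For every $A\subseteq E$, we have $|\mathcal T(A)|\le2^{|\partial A|}(\sigma(A)+2)$.
\end{lemma}
\begin{proof}
Let $S$ be a trace, and put $Z=\odd(S)\cap\partial A$ and $U=\odd(S)\setminus\partial A$. No edge of $\co A$ is incident with $U$. So each vertex of $U$ is an end of every path obtained by completing $S$, and $|U|\le2$. We fix $Z$ and count the possible types.

If $U=\emptyset$, apply Lemma~\ref{lem:types} with the roles of $A$ and $\co A$ exchanged. It shows that $S$ is a minimum $Z$-join in $A$. Hence $Z$ determines $\odd(S)$ and $|S|$, and there is at most one type.

If $|U|=2$, every completion $R$ has $\odd(R)=Z$, and the type is $\{Z\}$.

Suppose that $U=\{u\}$. Fix an isometric path $P$ with $E(P)\cap A=S$. It starts at $u$, so there is a unique vertex $z\in V(S)$ farthest from $u$. This vertex differs from $u$ and is incident with exactly one edge of $S$, so $z\in Z$. Let $W_z$ be the set of vertices reachable from $z$ by an isometric path with all edges in $\co A$, including $z$ itself. We claim that
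\begin{equation}\label{eq:type}
\tp_A(S)=\{Z\triangle\{v\}: v\in\Sh_A(u,z)\cap W_z\}.
\end{equation}
Indeed, any completion $R$ gives an isometric path from $u$ to some vertex $v$, and $\odd(R)=Z\triangle\{v\}$. This path contains $z$. By the choice of $z$, it uses no edge of $S$ after $z$. So $v\in W_z\subseteq V(\co A)$ and $z\in I(u,v)$.

Conversely, let $v\in\Sh_A(u,z)\cap W_z$. Follow $P$ from $u$ to $z$, and then an isometric $z$--$v$ path in $\co A$. This walk has length $d(u,v)$, so it is an isometric path. Its edges in $A$ are exactly those of $S$. This proves~\eqref{eq:type}.

By~\eqref{eq:type}, the case $|U|=1$ gives at most $\sigma(A)$ types for each $Z$.
\end{proof}

\subsection{Computation of the realizable states}

A \emph{state at $A$} is a pair $(\nu,Y)$, where $\nu\colon\mathcal T(A)\to\{0,\dots,k\}$ has total sum $k$ and $Y\subseteq\partial A$. A sequence $S^1,\dots,S^k$ of traces on $A$ \emph{realizes} this state if exactly $\nu(\tau)$ of its members have type $\tau$, for each $\tau$, and
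\[
V(S^1\cup\dots\cup S^k)=(V(A)\setminus\partial A)\cup Y.
\]
The traces on $E$ are the edge sets of isometric paths with at least one edge, and $\partial E=\emptyset$. Since repetitions are allowed, $G$ has a cover of size at most $k$ exactly when some state at $E$ is realizable.

The next lemma pairs up traces by means of marginal constraints, as at the join nodes of~\cite{CDFMT}.

\begin{lemma}\label{lem:recurrence}
Let $A$ be the disjoint union of $A_1$ and $A_2$. A state $(\nu,Y)$ at $A$ is realizable if and only if there are realizable states $(\nu_i,Y_i)$ at $A_i$, for $i=1,2$, and nonnegative integers $\mu(\tau_1,\tau_2)$, indexed by the pairs in $\mathcal T(A_1)\times\mathcal T(A_2)$ with $\tau_1\oplus\tau_2\ne\emptyset$, such that
\begin{gather}
\sum_{\tau_2}\mu(\tau_1,\tau_2)=\nu_1(\tau_1),\quad
\sum_{\tau_1}\mu(\tau_1,\tau_2)=\nu_2(\tau_2),\quad
\sum_{\tau_1\oplus\tau_2=\tau}\mu(\tau_1,\tau_2)=\nu(\tau),\label{eq:marginals}\\
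Y_1\cup Y_2=\bigl((\partial A_1\cup\partial A_2)\setminus\partial A\bigr)\cup Y.\label{eq:coverage}
\end{gather}
\end{lemma}
\begin{proof}
The set $V(A)$ is the disjoint union of $V(A_1)\setminus\partial A_1$, $V(A_2)\setminus\partial A_2$ and $\partial A_1\cup\partial A_2$. The last of these contains $\partial A$. Every edge incident with $V(A_i)\setminus\partial A_i$ lies in $A_i$.

Let $S^1,\dots,S^k$ realize $(\nu,Y)$. The sets $S^j\cap A_i$ are traces on $A_i$, and they cover $V(A_i)\setminus\partial A_i$. They therefore realize a state $(\nu_i,Y_i)$. Comparing the covered vertices of $\partial A_1\cup\partial A_2$ gives~\eqref{eq:coverage}. Let $\mu(\tau_1,\tau_2)$ count the indices $j$ for which $S^j\cap A_1$ and $S^j\cap A_2$ have types $\tau_1$ and $\tau_2$. Then~\eqref{eq:marginals} follows from Lemma~\ref{lem:congruence}.

Conversely, take sequences realizing $(\nu_1,Y_1)$ and $(\nu_2,Y_2)$. By the first two equations in~\eqref{eq:marginals}, their members can be matched so that exactly $\mu(\tau_1,\tau_2)$ pairs have types $(\tau_1,\tau_2)$. The union of such a pair has the nonempty type $\tau_1\oplus\tau_2$, so it is a trace on $A$. These $k$ unions have the multiplicities prescribed by $\nu$, and they cover the required set by~\eqref{eq:coverage}.
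\end{proof}

\begin{lemma}\label{lem:dp}
Given a merge tree in which every node $A$ has $|\partial A|\le w$ and $|\mathcal T(A)|\le q$, one can solve \IPC in time $4^w n^{O(q^2)}$.
\end{lemma}
\begin{proof}
Working upwards, we compute at each node its types, one representative trace per type, and its realizable states. At a leaf $\{e\}$, the only candidate traces are $\emptyset$ and $\{e\}$, so everything can be enumerated.

At a node $A$ with children $A_1,A_2$, compute the types of the at most $q^2$ unions of representatives, using Lemma~\ref{lem:types}. By Lemma~\ref{lem:congruence}, this yields the operation $\oplus$. It also yields all of $\mathcal T(A)$ with representatives, because every trace on $A$ restricts to traces on $A_1$ and $A_2$. Then enumerate the at most $4^w(k+1)^{q^2}$ triples $(\mu,Y_1,Y_2)$. Each determines $\nu_1,\nu_2,\nu$ and $Y$, and we apply Lemma~\ref{lem:recurrence}. The tree has $2|E|-1$ nodes.
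\end{proof}

\subsection{A merge tree with few shadows}

Our merge tree will use two kinds of sets. For vertices $a,b$, write $\delta_{ab}(v)=d(v,a)-d(v,b)$.

\begin{definition}
A set $A\subseteq E$ is \emph{narrow} if $|\partial A|\le2\tw+4$ and any two vertices of $\partial A$ are at distance at most $\rho$. It is \emph{antipodal} if it is the union of at most two sets $A'$, each of which has vertices $a,b$ such that $\partial A'\subseteq\{a,b\}$ and $\delta_{ab}$ takes at most $16\rho+2$ values on $V(\co A)$.
\end{definition}

Note that the last condition concerns the complement of the whole set $A$. The function $\delta_{ab}$ may take many values on the other part of $A$.

\begin{lemma}\label{lem:shadows}
If $A$ is narrow or antipodal, then $|\partial A|\le2\tw+4$ and $\sigma(A)\le(2\tw+4)(2\rho+1)^{2\tw+3}$.
\end{lemma}
\begin{proof}
Let $A$ be narrow, and fix $z\in\partial A$. Every path from $u\in V(A)$ to $v\in V(\co A)$ meets $\partial A$. Hence $z\in I(u,v)$ if and only if
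\[
d(z,v)\le\bigl(d(u,z')-d(u,z)\bigr)+d(z',v)\qquad\text{for all }z'\in\partial A\setminus\{z\}.
\]
So $\Sh_A(u,z)$ is determined by the differences in parentheses. These are at most $2\tw+3$ integers in $[-\rho,\rho]$, and the bound follows.

Let $A$ be antipodal. Its boundary is contained in the union of the boundaries of its parts, so $|\partial A|\le4$. Fix $z\in\partial A$ and a part $A'$ with vertices $a,b$. Let $u\in V(A')$ and $v\in V(\co A)$. Both $z$ and $v$ belong to $V(\co{A'})$, so every path from $u$ to either of them meets $\{a,b\}$. It follows that
\[
z\in I(u,v)\iff\text{some }c\in\{a,b\}\text{ satisfies }c\in I(u,v)\text{ and }z\in I(c,v).
\]
Moreover, $a\in I(u,v)$ exactly when $\delta_{ab}(u)+\delta_{ab}(v)\le0$, and $b\in I(u,v)$ exactly when $\delta_{ab}(u)+\delta_{ab}(v)\ge0$. Thus $\Sh_A(u,z)$ is determined by comparing $-\delta_{ab}(u)$ with at most $16\rho+2$ fixed numbers. There are at most $32\rho+5$ outcomes. Summing over $z$ and the two parts gives $\sigma(A)\le8(32\rho+5)$, which is below the stated bound because $\tw,\rho\ge1$.
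\end{proof}

The next lemma handles long cycles. A \emph{ring} consists of distinct vertices $c_0,\dots,c_{r-1}$, with $r\ge3$ and $c_r=c_0$, and a partition of $E$ into possibly empty sets $D_0,\dots,D_{r-1}$, such that for each $i$,
\[
\partial D_i\subseteq\{c_i,c_{i+1}\},\qquad V(D_i)\cap\{c_0,\dots,c_{r-1}\}\subseteq\{c_i,c_{i+1}\},\qquad d(c_i,c_{i+1})\le\rho.
\]

\begin{lemma}[Antipodal sweep]\label{lem:sweep}
Given a ring, one can order $D_0,\dots,D_{r-2}$ in polynomial time so that the union of every nonempty initial segment is antipodal.
\end{lemma}
\begin{proof}
Put $p_0=0$ and $p_{i+1}=p_i+d(c_i,c_{i+1})$, and let $L=p_r$ and $\lambda=L/2$. Consecutive positions differ by at least $1$ and at most $\rho$. For a real number $p$, let $\|p\|$ be its distance to the nearest multiple of $L$. Then
\begin{equation}\label{eq:circle}
d(c_i,c_j)=\|p_i-p_j\|.
\end{equation}
The triangle inequality gives the upper bound. For the lower bound, cut a $c_i$--$c_j$ path at all ring vertices. Each piece stays in a single set $D_l$, so it joins $c_l$ and $c_{l+1}$ and has length at least $p_{l+1}-p_l$.

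\emph{The order.} The \emph{key} of an index $i$ is $p_i$ if $p_i<\lambda$, and $p_i-\lambda$ otherwise. Sort $0,\dots,r-2$ by nondecreasing key. Let $J$ be a nonempty initial segment, let $x\in[0,\lambda)$ be its largest key, and let $A=\bigcup_{l\in J}D_l$. Every index in $\{0,\dots,r-2\}\setminus J$ has key at least $x$. For $e\in\{0,1\}$, put
\[
J_e=\{l\in J: e\lambda\le p_l<(e+1)\lambda\},\qquad A_e=\bigcup_{l\in J_e}D_l.
\]
Then $A=A_0\cup A_1$. We fix $e$ with $J_e\ne\emptyset$ and check the required condition for $A_e$.

\emph{The boundary.} Keys increase strictly within each half of the ring. So $J_e$ is an interval $\{i,\dots,j-1\}$, where $i$ is the first index with $p_i\ge e\lambda$. With $a=c_i$ and $b=c_j$, we have $\partial A_e\subseteq\{a,b\}$. We claim that
\begin{equation}\label{eq:ends}
|p_i-e\lambda|\le\rho,\qquad |p_j-e\lambda-x|\le\rho.
\end{equation}
The first bound follows from the choice of $i$. Also $p_j\le p_{j-1}+\rho\le e\lambda+x+\rho$. If $j=r-1$, then $p_j\ge L-\rho\ge e\lambda+x-\rho$. If $j\le r-2$, then either $p_j\ge(e+1)\lambda$, or $j\notin J$ and its key $p_j-e\lambda$ is at least $x$. In both cases $p_j\ge e\lambda+x$. This proves~\eqref{eq:ends}.

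\emph{The values of $\delta=\delta_{ab}$.} Define
\[
\varphi(p)=\|p-e\lambda\|-\|p-e\lambda-x\|,\qquad K=[x,\lambda]\cup[\lambda+x,L].
\]
By~\eqref{eq:circle} and~\eqref{eq:ends}, we have $|\delta(c_l)-\varphi(p_l)|\le2\rho$ for $0\le l\le r$. For $e=0$, the function $\varphi$ equals $x$ on $[x,\lambda]$ and $-x$ on $[\lambda+x,L]$. For $e=1$ the signs are exchanged. Hence $\delta(c_l)$ is within $2\rho$ of $x$ or of $-x$ whenever $p_l\in K$.

Let $v\in V(\co A)$, say $v\in V(D_l)$ with $l\notin J$. One of $p_l,p_{l+1}$ lies in $K$: if $l\le r-2$, then the key of $l$ is at least $x$, and if $l=r-1$, then $p_{l+1}=L$. Every path from $v$ to a ring vertex meets $\{c_l,c_{l+1}\}$. Choose $c,c'$ in this pair with $c\in I(v,a)$ and $c'\in I(v,b)$. The triangle inequality gives
\[
\delta(c)\le\delta(v)\le\delta(c').
\]
So $\delta(v)$ lies between $\delta(c_l)$ and $\delta(c_{l+1})$, which differ by at most $2\rho$. Therefore the integer $\delta(v)$ is within $4\rho$ of $x$ or of $-x$. This leaves at most $2(8\rho+1)$ values.
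\end{proof}

\begin{lemma}\label{lem:tree}
In time $2^{O(\tw)}n^{O(1)}$, one can construct a merge tree in which every node is narrow or antipodal.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:tutte} to each $2$-connected block of $G$, and give each bridge a bag consisting of its ends. For each cut vertex, choose one bag containing it in each of its blocks, and connect the chosen nodes by a path. The result is a tree-decomposition $(T,(X_t))$ of $G$, and the gluing does not change the torsos. Adjacent bags share one vertex or two linked vertices. Each torso is an edge, a cycle or a $3$-connected graph, and it has treewidth at most $\tw$ by Theorem~\ref{thm:tutte}(iii). The ends of every edge of a torso are linked in $G$. If a torso is $3$-connected, then any two of its vertices are linked in $G$, by Menger's theorem and Theorem~\ref{thm:tutte}(iii).

Root $T$, and assign each edge of $G$ to one node whose bag contains its ends. At a node $t$, partition $E$ into \emph{branches}, each with an \emph{attachment set}, as follows. An edge assigned to $t$ is a branch by itself, attached at its two ends. For each neighbor $t'$ of $t$, the edges assigned to the component of $T-t$ containing $t'$ form a branch, attached at $X_t\cap X_{t'}$. The attachment set of a branch $B$ is a vertex or an edge of the torso, and it contains both $\partial B$ and $V(B)\cap X_t$.

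The branch given by the parent of $t$, if there is one, is the \emph{upper} branch. The others are \emph{lower} branches, and we write $E_t$ for their union. The boundary of $E_t$ is empty at the root, and otherwise lies in the attachment set of the upper branch. So $E_t$ is narrow, as is every single edge. The lower branches at $t$ are single edges and the sets $E_{t'}$ for the children $t'$ of $t$. It therefore suffices to merge the lower branches at each node $t$ into $E_t$, two sets at a time, creating only narrow or antipodal sets. Merges with an empty set are skipped.

\emph{Case 1: the torso is an edge or is $3$-connected.} Compute a rooted tree-decomposition of the torso of width at most $2\tw+1$. For each lower branch, add a new leaf whose bag is its attachment set, below a node whose bag contains this set. Duplicate nodes until each has at most two children, and merge the branches following this tree.

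Let $A$ be the union of the branches in the subtree of a node $s$. A vertex of $\partial A$ lies in the attachment sets of a branch in this subtree and of a branch not in it. So it belongs to the bag of $s$ or to the attachment set of the upper branch. Thus $|\partial A|\le2\tw+4$. As $\partial A\subseteq X_t$ and the vertices of $X_t$ are pairwise linked, $A$ is narrow.

\emph{Case 2: the torso is a cycle $c_0\cdots c_{r-1}$.} Put $c_r=c_0$, and give each branch one index $i$ such that its attachment set lies in $\{c_i,c_{i+1}\}$. Number the cycle so that the upper branch, if present, has index $r-1$. Let $D_i$ be the union of the branches of index $i$. This defines a ring.

First merge the lower branches of each index among themselves. Each set created has its boundary in some pair $\{c_i,c_{i+1}\}$, so it is narrow. Next merge $D_0,\dots,D_{r-2}$ one by one, in the order of Lemma~\ref{lem:sweep}; this creates antipodal sets. Finally add the union of the lower branches of index $r-1$, which gives $E_t$.
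\end{proof}

\subsection{Correctness and running time}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Construct the merge tree of Lemma~\ref{lem:tree}. By Lemmas~\ref{lem:count} and~\ref{lem:shadows}, each of its nodes has at most $w=2\tw+4$ boundary vertices and at most
\[
q=2^{w}\bigl(w(2\rho+1)^{w-1}+2\bigr)=(\rho+1)^{O(\tw)}
\]
types. Lemma~\ref{lem:dp} decides the instance in time $4^wn^{O(q^2)}=n^{(\rho+1)^{O(\tw)}}$. This bound also absorbs the construction of the tree.
\end{proof}

\section{The Complexity Thresholds}\label{sec:thresholds}

It remains to bound $\rho$ in the relevant classes.

\begin{lemma}\label{lem:rho}
Outerplanar graphs have $\rho=1$, and graphs of pathwidth at most $2$ have $\rho\le2$.
\end{lemma}
\begin{proof}
Three internally disjoint paths between nonadjacent vertices form a subdivision of $K_{2,3}$, which is not outerplanar.

Suppose that two linked vertices $u,v$ have distance at least $3$. Then the graph has a minor consisting of three internally disjoint paths $ux_iy_iv$, for $i=1,2,3$. In a path decomposition of this minor, choose a bag $B_i\supseteq\{x_i,y_i\}$ for each $i$. By symmetry, $B_2$ lies between $B_1$ and $B_3$, possibly coinciding with one of them. The paths $x_1ux_3$ and $y_1vy_3$ both meet $B_1$ and $B_3$, so both meet $B_2$. They are disjoint and avoid $x_2,y_2$. Hence $|B_2|\ge4$, and the pathwidth is at least $3$.
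\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thresholds}]
Both classes have treewidth at most $2$, so Lemma~\ref{lem:rho} and Theorem~\ref{thm:algo} give polynomial algorithms. Forests and graphs of maximum degree at most $2$ are outerplanar. Thus the problem is polynomial below each of the five thresholds, and Theorem~\ref{thm:hard} gives hardness at each of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Let $H$ be a cycle or a theta graph. As $H$ is subcubic, a graph with no subdivision of $H$ has no $H$-minor. As $H$ is planar, such graphs have bounded treewidth~\cite{RS86}. They also have $\rho<|V(H)|$, because three internally disjoint paths with the same ends, each of length at least $|V(H)|$, contain a subdivision of $H$. So Theorem~\ref{thm:algo} gives a polynomial algorithm.

Now let $H$ be any graph of minimum degree at least $2$. If $H$ has a vertex of degree at least $4$, then no graph in class (a) of Theorem~\ref{thm:hard} contains a subdivision of $H$. If $H$ has feedback vertex set number at least $2$, the same holds for class (b). In both cases the problem is NP-complete.

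Otherwise, $H$ is subcubic and $H-v$ is a forest for some vertex $v$. Every component of $H$ contains a cycle, so $H$ is connected. Moreover, $|E(H)|\le3+(|V(H)|-2)=|V(H)|+1$, so $H$ has zero or two vertices of degree $3$. It is therefore a cycle, a theta graph, or two disjoint cycles joined by a path. The last case is impossible, since $H-v$ is a forest.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Unless $\mathrm P=\mathrm{NP}$, \IPC becomes NP-complete exactly at pathwidth~$3$, treewidth~$2$ and feedback vertex set number~$1$. On graphs of bounded treewidth, hardness requires distant vertices joined by three internally disjoint paths.

Two questions remain. By the W[1]-hardness result of~\cite[Theorem~1.3]{CDFMT}, the exponent in Theorem~\ref{thm:algo} must grow with the treewidth, even for $\rho\le7$, unless $\mathrm{FPT}=\mathrm{W}[1]$. Is the problem fixed-parameter tractable for $\rho$ when the treewidth is constant? Also, can Corollary~\ref{cor:dichotomy} be extended to graphs $H$ with vertices of degree one, for instance to trees?

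\end{document}
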